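\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A bounded capillary term]{A bounded capillary term and the spacetime positive energy theorem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short derivation of the spacetime positive energy theorem in dimension $n \geq 4$ from the Riemannian positive mass theorem of Brendle and Wang. We add to the Jang equation a small, bounded, monotone function of the height. The maximum principle then gives $|du| \leq C(1+u^2)$, and this produces a smooth, complete graph to which the Riemannian theorem applies as stated. The reduction uses no geometric measure theory, no local gradient estimate, and no shielding.
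\end{abstract}
\maketitle

\section{Introduction}

An initial data set $(M,g,q)$ consists of a smooth manifold $M$ without boundary, a Riemannian metric $g$, and a symmetric $(0,2)$-tensor $q$. Its energy and momentum densities are
\[\mu = \frac{1}{2} \, \big( R_g - |q|_g^2 + (\tr_g q)^2 \big), \qquad J = \Div_g q - d \tr_g q.\]
On $\mathbb{R}^n$, we write $\bar{g}$ for the flat metric, $\bar{D}$ for its connection, and $r = |x|$. The notation $T = O_\infty(r^a)$ means that $|\bar{D}^m T|_{\bar{g}} \leq C(m) \, r^{a-m}$ near infinity for all $m \geq 0$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[S.~Brendle, Y.~Wang \cite{BW2}]
\label{main}
Let $(M,g,q)$ be an initial data set of dimension $n \geq 4$ which, outside a compact set, is diffeomorphic to the exterior of a ball in $\mathbb{R}^n$. Assume that
\[g - (1+\alpha \, r^{2-n}) \, \bar{g} = O_\infty(r^{2-n-2\delta}), \qquad q = O_\infty(r^{1-n})\]
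for some $\alpha \in \mathbb{R}$ and $\delta > 0$. If $\mu > |J|_g$ everywhere on $M$, then $\alpha > 0$.
\end{theorem}

As usual, it is understood that $M_s = M \setminus \{r > s\}$ is compact for all large $s$. In particular, $g$ is complete.

Schoen and Yau \cite{SY} established the positivity of the energy for $n=3$ by passing to the graph of a solution of Jang's equation \cite{Jang}. Eichmair \cite{Eichmair2} carried this out for $n \leq 7$. Other approaches are due to Witten \cite{Witten} for spin manifolds and to Eichmair-Huang-Lee-Schoen \cite{EHLS} for $n \leq 7$, and Lohkamp \cite{Lohkamp} has put forward an argument for general $n$.

For $q=0$, Theorem \ref{main} is the Riemannian positive mass theorem, which Brendle and Wang \cite{BW1} proved in all dimensions. We use the case $\rho=1$ of their theorem. Apart from textbook elliptic theory, it is the only result that we quote.

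\begin{theorem}[S.~Brendle, Y.~Wang \cite{BW1}, Theorem 1.5]
\label{riemannian}
Let $(N,\gamma)$ be a complete, connected Riemannian manifold of dimension $n \geq 4$. Let $E_0$ be a component of the complement of a compact smooth domain, and assume that $E_0$ is diffeomorphic to the exterior of a ball in $\mathbb{R}^n$. Let $Q$ be a smooth positive function on $N$. Assume that
\[\gamma - (1+\alpha \, r^{2-n}) \, \bar{g} = O_\infty(r^{2-n-2\delta}), \qquad Q = O_\infty(r^{-n-2\delta})\]
on $E_0$ for some $\alpha \in \mathbb{R}$ and $\delta>0$. Assume also that
\[\int_N \Big( |df|_\gamma^2 + \frac{1}{2} \, R_\gamma \, f^2 \Big) \, d\mathrm{vol}_\gamma \geq \int_N Q \, f^2 \, d\mathrm{vol}_\gamma\]
for every smooth function $f$ which is constant near infinity in $E_0$ and for which $\{f \neq 0\} \setminus E_0$ is bounded. Then $\alpha > 0$.
\end{theorem}

The difficulty in passing from Theorem \ref{riemannian} to Theorem \ref{main} is that solutions of Jang's equation blow up, and in high dimensions the limiting hypersurfaces can be singular. Hirsch-Khuri-Lesourd-Zhang \cite{HKLZ} estimate the Minkowski dimension of the singular set and remove it by a conformal change. Tsang \cite{Tsang} applies the Riemannian theorem to the graphical component of the limit. For its regularity and completeness he appeals to Eichmair's blow-up analysis \cite{Eichmair1}, \cite{Eichmair2}, which involves almost minimizing currents, an interior gradient estimate, and a Harnack principle. Brendle and Wang \cite{BW2} prevent blow-up by retaining a capillary term which is linear in the height. Their graph has the required positivity only up to a certain height. They therefore use the shielding principle of Lesourd-Unger-Yau \cite{LUY} and repeat the dimension descent of \cite{BW1}.

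The new ingredient here is a \emph{bounded} capillary term $h(u)$. Since $h$ is small and nondecreasing, the strict energy condition absorbs the resulting error at every height. Since $h'(t) \geq c \, t^{-2}$ for large $|t|$, the maximum principle gives a global Lipschitz bound for $\arctan u$. Thus $u$ may blow up, but it tends to $\pm\infty$ at every boundary point of its domain, and its graph is smooth and complete.

The remaining ingredients are known. The barrier and the scalar curvature identity come from \cite{SY} and \cite{Eichmair2}, and the use of a monotone capillary term to bound the gradient also goes back to \cite{SY}. Weighting the gradient by an exponential of the height is a classical device (see \cite{Korevaar}). From \cite{BW2} we take the idea of keeping a capillary term which vanishes near infinity, as well as the exhaustion by Dirichlet problems. The last step is the same as in \cite{Tsang}. For a different problem, in which the solution is nonnegative, a complete Jang graph was constructed in all dimensions by Jiang and Wang \cite[Lemma 4.1]{JW}.

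\section{Proof of Theorem \ref{main}}

We may assume that $\delta \leq 1$, so that $2\delta \leq n-2$. Unless indicated otherwise, norms, divergences, and the connection $D$ refer to $g$. To a smooth function $w$ we associate
\[W = (1+|dw|^2)^{\frac{1}{2}}, \quad \nu = \frac{\nabla w}{W}, \quad \check{g} = g + dw \otimes dw, \quad A = \frac{D^2 w}{W}, \quad H = \tr_{\check{g}} A.\]
Thus $\check{g}$, $A$, and $H$ are the induced metric, second fundamental form, and mean curvature of the graph of $w$ in $M \times \mathbb{R}$. The inverse of $\check{g}$ is $\check{g}^{ik} = g^{ik} - \nu^i \nu^k$, so $\tr_{\check{g}} q = \tr_g q - q(\nu,\nu)$ and $|\tr_{\check{g}} q| \leq n \, |q|$. Differentiation gives
\begin{equation}
\label{first.derivatives}
\nu(w) = W \, |\nu|^2, \qquad d\log W = A(\nu,\cdot), \qquad D_k \nu^i = \check{g}^{il} A_{lk}.
\end{equation}
In particular, $H = \Div \nu$ and $(D_\nu \nu)^i = \check{g}^{ik} \, \partial_k \log W$. Two further identities are proved in Appendix \ref{identities}.

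\subsection{The barrier of Schoen-Yau and Eichmair} Given a large number $r_0$, put
\[b(s) = \int_s^\infty \big( (t/r_0)^{2n-4} - 1 \big)^{-\frac{1}{2}} \, dt\]
for $s \geq r_0$. Since $n \geq 4$, this function is finite, continuous, and decreasing, and $b(s) = O(s^{3-n})$. Moreover, $b'(s) \to -\infty$ as $s \searrow r_0$.

\begin{lemma}[cf. \cite{SY}, \cite{Eichmair2}]
\label{barrier}
For $r_0$ large enough, the graph of $\Upsilon = b \circ r$ has mean curvature $H_\Upsilon < -n \, |q|$ on $\{r > r_0\}$.
\end{lemma}

\textbf{Proof.}
Let $\sigma = (r_0/r)^{n-2}$. Then $b'(r) = -\sigma \, (1-\sigma^2)^{-\frac{1}{2}}$, so the vector field $\nu$ associated to $\Upsilon$ is
\[\nu = -\sigma \, \big( 1 + \sigma^2 \, (|dr|^2-1) \big)^{-\frac{1}{2}} \, \nabla r.\]
We have $0 < \sigma < 1$, $|\bar{D}\sigma|_{\bar{g}} \leq (n-2) \, r^{-1}$, and $g - \bar{g} = O_\infty(r^{2-n})$. Hence $\Div \nu$ differs from $\Div_{\bar{g}}(-\sigma \, \partial_r) = -r_0^{n-2} \, r^{1-n}$ by at most $C \, r^{1-n}$, where $C$ does not depend on $r_0$. Enlarging $C$, we obtain $H_\Upsilon + n \, |q| \leq (C - r_0^{n-2}) \, r^{1-n}$, which is negative for large $r_0$. \qed

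\subsection{The choice of the capillary term} Fix $r_0$ as in Lemma \ref{barrier}, and let $L = b(r_0)$. As $M_{r_0}$ is compact, there is an $\varepsilon > 0$ with
\begin{equation}
\label{epsilon}
\varepsilon \, |\tr_g q| < \mu - |J| \quad \text{on } M_{r_0}.
\end{equation}
Define $h(t) = 0$ for $|t| \leq L$ and $h(t) = \varepsilon \operatorname{sgn}(t) \, e^{-1/(|t|-L)}$ for $|t| > L$. This function is smooth, odd, and nondecreasing. It satisfies $|h| \leq \varepsilon$ and
\begin{equation}
\label{slope}
h'(t) \geq \frac{\varepsilon}{e \, (1+t^2)} \quad \text{for } |t| \geq L+1.
\end{equation}

\subsection{A Dirichlet problem} We first work on compact domains, with an additional linear term that will disappear in the limit.

\begin{definition}
For an integer $j \geq 2r_0$ and $\lambda \in [0,1]$, we denote by $(\star_{\lambda,j})$ the following problem for $w \in C^\infty(M_j)$:
\[H - \lambda \tr_{\check{g}} q = h(w) + j^{-1} w \quad \text{in } M_j, \qquad w = 0 \quad \text{on } \partial M_j.\]
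\end{definition}

From now on, $C$ denotes constants that are independent of $j$ and $\lambda$.

\begin{lemma}
\label{height}
Every solution $w$ of $(\star_{\lambda,j})$ has the following properties:
\begin{itemize}
\item[(i)] $|w| \leq j \, n \sup_M |q|$ and $|H| \leq 2n \sup_M |q|$ on $M_j$.
\item[(ii)] $|w| \leq b(r) - b(j)$ on $\{r_0 \leq r \leq j\}$, and $|dw| \leq C$ on $\partial M_j$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
At a positive maximum of $w$ we have $H \leq 0$, hence $h(w) + j^{-1} w \leq n \sup_M |q|$. By monotonicity, this bound holds on all of $M_j$. Since $-w$ solves the same problem for the tensor $-q$, we get $|h(w) + j^{-1} w| \leq n \sup_M |q|$. This gives (i), because $h(w) \, w \geq 0$.

Next, suppose that $w - \Upsilon + b(j)$ has a positive maximum on $\{r_0 \leq r \leq j\}$. It is not attained on $\{r=j\}$, where the function vanishes, nor on $\{r=r_0\}$, where its radial derivative is $+\infty$. So at the maximum point we have $w > 0$, $dw = d\Upsilon$, and $D^2 w \leq D^2 \Upsilon$. Lemma \ref{barrier} then yields
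\[0 < h(w) + j^{-1} w \leq H_\Upsilon + n \, |q| < 0,\]
which is absurd. The same argument applies to $-w$, and the first part of (ii) follows. On $\partial M_j$, it implies $|dw| \leq |b'(j)| \, |dr| \leq C$. \qed \\

The next estimate is the heart of the proof.

\begin{proposition}
\label{gradient}
Every solution $w$ of $(\star_{\lambda,j})$ satisfies $W \leq C \, (1+w^2)$ on $M_j$.
\end{proposition}

\textbf{Proof.}
Let $\psi: \mathbb{R} \to \mathbb{R}$ be a smooth function, to be chosen below, and let $F = \log W + \psi(w)$. The derivatives of $\psi$ and $h$ are evaluated at $w$. By (\ref{first.derivatives}), the vector field with components $\check{g}^{ik} \, \partial_k F$ is
\[Z = D_\nu \nu + \psi' \, W^{-1} \, \nu.\]
Consider an interior maximum point of $F$. There we have $dF = 0$ and $\Div Z = \check{g}^{ik} D^2_{i,k} F \leq 0$. The first relation gives
\[D_\nu \nu = -\psi' \, W^{-1} \, \nu, \qquad \nu(\log W) = -\psi' \, W \, |\nu|^2.\]
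Using Lemma \ref{jacobi}, we can therefore write the second as
\[0 \geq |A|_{\check{g}}^2 + \Ric(\nu,\nu) + \nu(H) + \big( \psi'' + (\psi')^2 \big) \, |\nu|^2 + \psi' \, W^{-1} H.\]
Differentiating the equation in the direction $\nu$, we find at the same point
\[\nu(H) = (h' + j^{-1}) \, W \, |\nu|^2 + \lambda \, \big( \nu(\tr_g q) - (D_\nu q)(\nu,\nu) + 2\psi' \, W^{-1} q(\nu,\nu) \big).\]
The tensors $\Ric$, $q$, and $Dq$ are bounded on $M$, and $H$ is bounded by Lemma \ref{height}. Since $|\nu| < 1$, it follows that
\begin{equation}
\label{key}
\big( h' \, W + \psi'' + (\psi')^2 \big) \, |\nu|^2 \leq C_0 \, \big( 1 + |\psi'| \, W^{-1} \big)
\end{equation}
at every interior maximum point of $F$, where $C_0$ depends only on $(M,g,q)$.

Now fix $\kappa \geq 2$ with $\kappa^2 > 4C_0$, and fix $\psi$ so that
\[\psi(t) = \kappa t \quad \text{for } |t| \leq L+1, \qquad \psi(t) = -\log(1+t^2) \quad \text{for } |t| \geq L+2.\]
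The functions $\psi'$, $\psi''$, and $\psi(t) + \log(1+t^2)$ are bounded on $\mathbb{R}$. It thus suffices to show that $W \leq C \, (1+w^2)$ at a point $\bar{x}$ where $F$ attains its maximum on $M_j$.

If $W(\bar{x}) \leq \kappa$, there is nothing to prove. If $\bar{x} \in \partial M_j$, we use Lemma \ref{height}. Otherwise, (\ref{key}) holds at $\bar{x}$, with $W > \kappa$ and $|\nu|^2 = 1 - W^{-2} \geq \frac{1}{2}$. If we had $|w(\bar{x})| \leq L+1$, then (\ref{key}) would give $\frac{1}{2} \, \kappa^2 \leq 2C_0$, contrary to the choice of $\kappa$. Hence $|w(\bar{x})| > L+1$. At $\bar{x}$, the inequality (\ref{key}) gives $h' \, W \leq C$, and (\ref{slope}) turns this into $W \leq C \, (1+w^2)$. \qed

\begin{proposition}
\label{dirichlet}
For every integer $j \geq 2r_0$, there exists a solution $u_j$ of $(\star_{1,j})$.
\end{proposition}

\textbf{Proof.}
Fix $j$, and let $I$ be the set of $\lambda \in [0,1]$ for which $(\star_{\lambda,j})$ is solvable. Taking $w=0$ shows that $0 \in I$. Lemma \ref{height} and Proposition \ref{gradient} bound all solutions in $C^1(M_j)$, so the equation is uniformly elliptic. The H\"older estimate for the gradient \cite[Theorem 13.7]{GT} and Schauder theory then bound them in every $C^m(M_j)$. Hence $I$ is closed. The linearized operator is elliptic with zeroth order coefficient $-h'(w) - j^{-1} < 0$, so it is invertible under Dirichlet conditions \cite[Theorem 6.14]{GT}. By the implicit function theorem, $I$ is open. Therefore $1 \in I$. \qed

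\subsection{A complete graph} We now let $j \to \infty$.

\begin{proposition}
\label{graph}
There exist a connected open set $\Omega \subset M$ containing $\{r \geq r_0\}$ and a function $u \in C^\infty(\Omega)$ with the following properties, where $\check{g}$ and $H$ refer to $u$:
\begin{itemize}
\item[(i)] $H - \tr_{\check{g}} q = h(u)$ on $\Omega$.
\item[(ii)] $(\Omega,\check{g})$ is complete.
\item[(iii)] $h(u) = 0$ on $\{r \geq r_0\}$, and $u = O_\infty(r^{3-n})$.
\end{itemize}
\end{proposition}

\textbf{Proof.}
Proposition \ref{gradient} shows that $|d(\arctan u_j)| \leq C$. By the Arzel\`a-Ascoli theorem, a subsequence of $\arctan u_j$ converges locally uniformly to a continuous function $v: M \to [-\frac{\pi}{2},\frac{\pi}{2}]$. Lemma \ref{height} gives $|v| \leq \arctan b(r)$ on $\{r \geq r_0\}$. Let $\Omega$ be the component of the open set $\{|v| < \frac{\pi}{2}\}$ that contains $\{r \geq r_0\}$, and let $u = \tan v$ on $\Omega$.

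Along the subsequence, $u_j \to u$ uniformly on compact subsets of $\Omega$. On such sets $|du_j|$ is uniformly bounded, again by Proposition \ref{gradient}. The interior H\"older estimate for the gradient \cite[Theorem 13.6]{GT} and Schauder theory show that $u_j \to u$ in $C^\infty_{\mathrm{loc}}(\Omega)$. This proves (i).

Since $|v| = \frac{\pi}{2}$ on $\partial\Omega$, we have $|u(x)| \to \infty$ as $x$ approaches any point of $\partial\Omega$. The graph of $u$ is therefore a closed subset of the complete manifold $M \times \mathbb{R}$, and its induced metric is complete. This proves (ii).

On $\{r \geq r_0\}$ we have $|u| \leq b(r) \leq L$. Hence $h(u) = 0$ and $|du| \leq C$ there, and the equation reads
\[\check{g}^{ik} D^2_{i,k} u = W \tr_{\check{g}} q.\]
For large $s$, the function $\tilde{u}(x) = s^{-1} u(sx)$ on the annulus $\{1 < |x| < 4\}$ solves this equation for the data $g_{ik}(sx)$ and $s \, q_{ik}(sx)$. It is bounded in $C^1$ independently of $s$. By the interior estimates just used, all its derivatives are uniformly bounded on smaller annuli. We may thus view the equation for $\tilde{u}$ as a linear, uniformly elliptic equation whose coefficients are bounded in every $C^m$ and whose right hand side is $O(s^{2-n})$ in every $C^m$. As $|\tilde{u}| \leq C s^{2-n}$, the Schauder estimates give $|\bar{D}^m \tilde{u}|_{\bar{g}} \leq C(m) \, s^{2-n}$ on $\{2 < |x| < 3\}$. Scaling back yields (iii). \qed

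\subsection{Application of the Riemannian theorem} It remains to check the hypotheses of Theorem \ref{riemannian} for the complete manifold $(\Omega,\check{g})$, the end $E_0 = \{r > 3r_0\}$, and the smooth function
\[Q = \mu - J(\nu) + h(u) \, \tr_g q.\]

The function $Q$ is positive on $\Omega \cap M_{r_0}$ by (\ref{epsilon}). It is positive on $\{r > r_0\}$ because $h(u)$ vanishes there.

Proposition \ref{graph} gives $du \otimes du = O_\infty(r^{4-2n})$. Since $2\delta \leq n-2$, we conclude that
\[\check{g} - (1+\alpha \, r^{2-n}) \, \bar{g} = O_\infty(r^{2-n-2\delta}),\]
with the same coefficient $\alpha$ as for $g$. As $r^{2-n}$ is harmonic for $\bar{g}$, both $R_g$ and $R_{\check{g}}$ are $O_\infty(r^{-n-2\delta})$. The terms $|q|^2$, $(\tr_g q)^2$, and $J(\nu)$ are $O_\infty(r^{2-2n})$. Hence $Q = O_\infty(r^{-n-2\delta})$.

Finally, we apply Proposition \ref{schoen.yau} to $u$. Here $\Theta = h(u)$, so $\nu(\Theta) = h'(u) \, W \, |\nu|^2 \geq 0$. Consequently,
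\[\frac{1}{2} \, R_{\check{g}} + \Div_{\check{g}} X - |X|_{\check{g}}^2 \geq Q \quad \text{on all of } \Omega,\]
where $X^i = \check{g}^{ik} (A_{kl} - q_{kl}) \, \nu^l$. For any smooth function $f$, this implies
\begin{equation}
\label{pointwise}
|df|_{\check{g}}^2 + \frac{1}{2} \, R_{\check{g}} \, f^2 + \Div_{\check{g}}(f^2 X) \geq Q \, f^2 + |df + f \, \check{g}(X,\cdot)|_{\check{g}}^2 \geq Q \, f^2.
\end{equation}
Let $f$ be a test function as in Theorem \ref{riemannian}. By completeness, $\{f \neq 0\} \setminus E_0$ has compact closure in $\Omega$. Moreover, $|X| = O(r^{3-2n})$, so the flux of $f^2 X$ through $\{r=s\}$ is $O(s^{2-n})$. Integrating (\ref{pointwise}) over $\Omega \cap M_s$ and letting $s \to \infty$, we obtain
\[\int_\Omega \Big( |df|_{\check{g}}^2 + \frac{1}{2} \, R_{\check{g}} \, f^2 \Big) \, d\mathrm{vol}_{\check{g}} \geq \int_\Omega Q \, f^2 \, d\mathrm{vol}_{\check{g}}.\]
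Theorem \ref{riemannian} now gives $\alpha > 0$, and Theorem \ref{main} is proved. \qed

\appendix

\section{The Jacobi and Schoen-Yau identities for a graph}
\label{identities}

Both identities below are known, and we derive them for the reader's convenience. Throughout, $w$ is an arbitrary smooth function on an open subset of $M$.

\begin{lemma}
\label{jacobi}
We have $\Div(D_\nu \nu) = |A|_{\check{g}}^2 + \Ric(\nu,\nu) + \nu(H)$.
\end{lemma}

\textbf{Proof.}
Commuting derivatives gives
\[D_i(\nu^k D_k \nu^i) = D_i \nu^k \, D_k \nu^i + \Ric(\nu,\nu) + \nu(\Div \nu).\]
By (\ref{first.derivatives}), $D_i \nu^k \, D_k \nu^i = |A|_{\check{g}}^2$ and $\Div \nu = H$. \qed

\begin{proposition}[cf. P.S.~Jang \cite{Jang}; R.~Schoen, S.T.~Yau \cite{SY}]
\label{schoen.yau}
Let $\Theta = H - \tr_{\check{g}} q$ and $X^i = \check{g}^{ik} (A_{kl} - q_{kl}) \, \nu^l$. Then
\begin{align*}
&\frac{1}{2} \, R_{\check{g}} + \Div_{\check{g}} X - |X|_{\check{g}}^2 \\
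&= \frac{1}{2} \, |A-q|_{\check{g}}^2 + \mu - J(\nu) + \nu(\Theta) + \frac{1}{2} \, \Theta^2 + \Theta \tr_g q.
\end{align*}
\end{proposition}

\textbf{Proof.}
Put $p = q(\nu,\nu)$ and $Y^i = \check{g}^{ik} q_{kl} \, \nu^l = g^{ik} q_{kl} \, \nu^l - p \, \nu^i$. Then $X = D_\nu \nu - Y$ and $H + p = \Theta + \tr_g q$. Since $d\mathrm{vol}_{\check{g}} = W \, d\mathrm{vol}_g$, we have $\Div_{\check{g}} X = \Div X + X(\log W)$. By (\ref{first.derivatives}), $|X|_{\check{g}}^2 = X(\log W) - q(X,\nu)$. Thus
\[\Div_{\check{g}} X - |X|_{\check{g}}^2 = \Div X + q(X,\nu).\]
Using (\ref{first.derivatives}) and $g^{ik} = \check{g}^{ik} + \nu^i \nu^k$, we compute
\begin{align*}
\Div Y &= (\Div q)(\nu) + g^{ik} q_{kl} \, D_i \nu^l - \nu(p) - pH \\
&= J(\nu) + \nu(H - \Theta) + \langle A,q \rangle_{\check{g}} + q(D_\nu \nu,\nu) - pH.
\end{align*}
Together with Lemma \ref{jacobi}, this gives
\begin{align*}
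\Div_{\check{g}} X - |X|_{\check{g}}^2 &= |A|_{\check{g}}^2 - \langle A,q \rangle_{\check{g}} + \Ric(\nu,\nu) \\
&\quad - J(\nu) + \nu(\Theta) + pH - q(Y,\nu).
\end{align*}
On the other hand, the Gauss equation for the graph reads
\[R_{\check{g}} = R_g - 2 \Ric(\nu,\nu) + H^2 - |A|_{\check{g}}^2.\]
Expanding $|q|_g^2$ by means of $g^{ik} = \check{g}^{ik} + \nu^i \nu^k$, we also have
\[R_g = 2\mu + |q|_{\check{g}}^2 + 2 \, q(Y,\nu) + p^2 - (\tr_g q)^2.\]
By the last three identities, the left hand side in the statement equals
\[\frac{1}{2} \, |A-q|_{\check{g}}^2 + \mu - J(\nu) + \nu(\Theta) + \frac{1}{2} \, (H+p)^2 - \frac{1}{2} \, (\tr_g q)^2.\]
Substituting $H + p = \Theta + \tr_g q$ finishes the proof. \qed

\begin{remark}
In \cite[Proposition B.1]{BW2}, the last term is written with $\tr_{\check{g}} q$ in place of $\tr_g q$. This does not affect the argument there, since both traces are bounded by $n \, |q|$.
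\end{remark}

\end{document}
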